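\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand\ch{\mathit{ch}}

\title{A short proof of the total coloring theorem\\ for $K_5$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The total chromatic number $\chi''(G)$ is the least number of colors needed for the vertices and edges of $G$ when adjacent or incident elements must differ. Yang and Wu proved that a $K_5$-minor-free graph $G$ has $\chi''(G)\le\Delta(G)+2$ if $\Delta(G)\ge7$, and $\chi''(G)=\Delta(G)+1$ if $\Delta(G)\ge10$. We give a short proof of both statements. Each needs a single discharging rule, and no coloring result for planar graphs or reducible configuration is quoted.
\end{abstract}

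\section{Introduction}

Graphs are finite and simple, and undefined terms are as in \cite{RD}. We write $d(v)$ and $N(v)$ for the degree and the neighborhood of a vertex $v$, and $\Delta$ and $\delta$ for the maximum and minimum degree. A $j$-, $j^+$- or $j^-$-vertex has degree exactly, at least or at most $j$, and likewise for faces.

A \emph{total $k$-coloring} gives each vertex and edge one of $k$ colors, so that adjacent or incident elements differ. The least possible $k$ is $\chi''(G)$, and clearly $\chi''(G)\ge\Delta+1$. The following conjecture is due to Behzad \cite{Be} and Vizing \cite{Viz}.

\medskip
\noindent{\bf Conjecture A.} Every graph satisfies $\chi''(G)\le\Delta+2$.
\medskip

It holds for $\Delta\le5$ \cite{Ko} and for planar graphs with $\Delta\ge7$ (see \cite{Bo,SZ}). For planar graphs, $\Delta+1$ colors were shown to suffice for $\Delta\ge14$ \cite{Bo}, and then for $\Delta\ge12$ \cite{BKW1}, $\Delta\ge11$ \cite{BKW2}, $\Delta\ge10$ \cite{WW} and $\Delta\ge9$ \cite{KSS}. A graph is \emph{$K_5$-minor-free} if no subgraph of it can be contracted to $K_5$. Yang and Wu \cite{YW} proved the following theorem for this larger class.

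\begin{theorem}\label{th1}
Let $G$ be a $K_5$-minor-free graph.
\begin{itemize}
\item[$(1)$] If $\Delta(G)\ge7$, then $\chi''(G)\le\Delta(G)+2$.
\item[$(2)$] If $\Delta(G)\ge10$, then $\chi''(G)=\Delta(G)+1$.
\end{itemize}
\end{theorem}

Their proof carries two planar discharging arguments through a tree-decomposition. It uses twenty-four drawn configurations, and the reducibility of eighteen of them is quoted from earlier papers. Part (1) can also be deduced from the Four Color Theorem and the edge coloring theorem of Feng, Gao and Wu \cite{FGW}, since $4$-colorable graphs of class one satisfy Conjecture A (see \cite{CW}). We use none of these results. Our tools are Wagner's theorem, Euler's formula, Hall's theorem and K\H{o}nig's edge coloring theorem.

Three ideas shorten the proof. First, one minimal choice gives a $3$-connected planar piece of the graph, and one inequality accounts for its boundary in both parts. Second, we order counterexamples so that \emph{adding} an edge between two $5$-vertices is a reduction. In part (1), only $5$-vertices surrounded by triangles then need charge from their neighbors. Third, one recoloring operation (Claim \ref{absorb}) replaces most of the configurations in part (2). Section \ref{structure} contains the structural lemmas and Section \ref{coloring} the coloring arguments.

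Several local arguments have predecessors. The bound on degree sums goes back to Borodin \cite{Bo}. Configurations (A4) and (A5) below are covered by those of Sanders and Zhao \cite{SZ}. We treat them by Hall's theorem, which Zhu \cite{Zhu} also applies to wheels with four spokes. The bound on neighbors of degree $2$ is from \cite{KSS}, and special cases of (B3) and (B5) appear in \cite{KSS,TW}. The replacement of twins by a triangle, the conclusions of Claim \ref{konig} for two and three twins, and the first recoloring in (B4) come from \cite{YW}. All of these are proved below.

\section{Structural properties of $K_5$-minor-free graphs}\label{structure}

Two $3$-vertices with the same neighborhood are \emph{twins}, and together they form a \emph{twin pair}. Recall that pasting $K_5$-minor-free graphs along a clique creates no $K_5$ minor. The \emph{Wagner graph} is the cubic graph obtained from an $8$-cycle by joining opposite vertices. We use the following form of Wagner's theorem \cite{Wa}; see \cite{KM} or \cite[Lemma 2.4]{MSWZ}.

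\begin{lemma}\label{wagner}
Every $3$-connected nonplanar $K_5$-minor-free graph, other than the Wagner graph, has three vertices whose deletion leaves at least three components.
\end{lemma}

For $X\subseteq V(G)$, let $G_X$ be obtained from $G$ by making $X$ a clique. An \emph{end} of $G$ is a pair $(X,C)$ such that $|X|\le3$, the graph $G_X$ is $K_5$-minor-free, and $C$ is the vertex set of a component of $G-X$ with $|C|\ge2$.

\begin{lemma}\label{end}
Let $G$ be a $K_5$-minor-free graph with $\delta\ge3$, no twins and no two adjacent $3$-vertices. Then $G$ has an end $(X,C)$ such that $P=G_X[C\cup X]$ is $3$-connected and planar.
\end{lemma}

\begin{proof}
Ends with $X=\emptyset$ exist. Choose an end with $|C\cup X|$ minimum, and suppose that $P$ is not as required. If $P$ is not $3$-connected, let $Y$ be a minimum vertex cut, possibly empty. Otherwise take $Y$ from Lemma \ref{wagner}; here $P$ is not the Wagner graph, as $C$ contains an edge. In both cases $P-Y$ has at least $\max\{2,|Y|\}$ components. Each is \emph{full}, that is, adjacent to every vertex of $Y$, and at most one meets $X$. Since $\delta\ge3$ and there are no twins, some component $D$ that avoids $X$ has at least two vertices.

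The components that avoid $X$ are also components of $G_X-Y$, so $G_X-Y$ has at least $|Y|$ full components. Contracting $|Y|-1$ of them into distinct vertices of $Y$ makes $Y$ a clique. Hence each component of $G_X-Y$, taken together with a clique on $Y$, is a minor of $G_X$. Pasting these graphs along $Y$ shows that $G_Y$ is $K_5$-minor-free. So $(Y,D)$ is a smaller end, a contradiction.
\end{proof}

Draw $P$ in the plane. Its faces are bounded by induced cycles. If $|X|=3$, then $X$ bounds a face, because $P-X$ is connected. A vertex of $C$ has the same neighbors in $P$ as in $G$, and we call it \emph{small} if its degree is at most $5$. A face is \emph{ordinary} if it is a $3$-face with at most one vertex in $X$; its edges then belong to $G$. Let $p(v)$ and $q(v)$ count the ordinary and the other faces at $v$. Define the initial charge by
$$\ch_0(v)=\begin{cases}
d(v)-6+q(v)&\text{if $v$ is small,}\\
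d(v)-6&\text{if $v\in C$ is not small,}\\
p(v)/2&\text{if $v\in X$.}
\end{cases}$$

\begin{lemma}\label{euler}
If no $4^+$-face of $P$ has three consecutive small vertices, then $\sum_{v\in V(P)}\ch_0(v)<0$.
\end{lemma}

\begin{proof}
A $4^+$-face $f$ has at most $\lfloor 2d(f)/3\rfloor\le2d(f)-6$ small vertices. A $3$-face that is not ordinary and has a small vertex has its other two vertices in $X$. For $x\in X$, let $s(x)$ count the $3$-faces at $x$ that meet $C$. Then Euler's formula gives
\begin{align*}
\sum_{v\in V(P)}\ch_0(v)&\le\sum_{v\in C}(d(v)-6)+\sum_f(2d(f)-6)+\sum_{x\in X}\frac{s(x)}2\\
&=-12+\sum_{x\in X}\Big(6-d_P(x)+\frac{s(x)}2\Big).
\end{align*}
Each term of the last sum is at most $9/2$, which settles $|X|\le2$. If $|X|=3$, then $s(x)\le d_P(x)-1$, so each term is at most $4$. Equality requires that $d_P(x)=3$ and that all faces at $x$ are triangles. If this held for all $x\in X$, then $P$ would be $K_4$, contrary to $|C|\ge2$.
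\end{proof}

\begin{lemma}\label{deg7}
Every $K_5$-minor-free graph $G$ contains one of the following:
\begin{description}
\item[(A1)] a $2^-$-vertex, or an edge $uv$ with $d(u)+d(v)\le9$;
\item[(A2)] a twin pair;
\item[(A3)] nonadjacent $5$-vertices $a,b$ such that $G+ab$ is $K_5$-minor-free;
\item[(A4)] a $3$-vertex in a triangle, or a $4$-vertex whose neighbors form a path $x_1x_2x_3x_4$;
\item[(A5)] a $5$-vertex whose neighbors form a cycle $x_1\cdots x_5$ and include either three $6^-$-vertices, or a $5$-vertex and another $6^-$-vertex.
\end{description}
The path and the cycle need not be induced.
\end{lemma}

\begin{proof}
Suppose not, and take $X,C,P$ from Lemma \ref{end}. If $a,c,b$ are consecutive small vertices on a $4^+$-face, then all three have degree $5$ by (A1), and $ab$ is not an edge. The graph $G_X+ab$ arises by pasting the planar graph $P+ab$ and $G_X-C$ along $X$, which gives (A3). So Lemma \ref{euler} applies.

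By (A4), a small $3$-vertex has $q=3$ and a small $4$-vertex has $q\ge2$. Thus the only vertices with negative charge are the small $5$-vertices with $q=0$. We call them \emph{hubs}; each has charge $-1$. A \emph{donor} is a vertex of $X$ or a $7^+$-vertex of $C$.

\medskip
\noindent{\bf R1.} If $uvw$ is an ordinary face, $u$ is a hub, $v$ is a donor and $w$ is not a hub, then $v$ sends $\frac16$ to $u$.
\medskip

Let $u$ be a hub. If no neighbor of $u$ is a hub, then by (A5) at least three neighbors are donors, and each pays twice. Otherwise (A5) shows that the other four neighbors are donors, and they pay $2+2+1+1$ times. So $u$ receives at least $1$.

A vertex of $X$ can afford its payments, and so can an $8^+$-vertex $v\in C$, since $d(v)/6\le d(v)-6$. A $7$-vertex of $C$ pays only where its cyclic sequence of neighbors changes between hubs and non-hubs. The number of changes is even, so it pays at most $6\cdot\frac16$. All final charges are nonnegative, contrary to Lemma \ref{euler}.
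\end{proof}

For part (2) we need two definitions. A \emph{flexible set} at a vertex $v$ is either
\begin{itemize}
\item a single $3^-$-vertex $u\in N(v)$ whose other neighbors are all adjacent to $v$, or
\item a twin pair contained in $N(v)$.
\end{itemize}
A twin pair $T\subseteq N(v)$ is \emph{linked} to $v$ if $v$ is adjacent to another vertex of the common neighborhood $N(T)$.

\begin{lemma}\label{deg10}
Every $K_5$-minor-free graph $G$ contains one of the following:
\begin{description}
\item[(B1)] a $1^-$-vertex, or an edge $uv$ with $d(u)+d(v)\le11$;
\item[(B2)] three mutual twins, or a vertex with two neighbors of degree $2$;
\item[(B3)] a flexible set $B$ at a vertex $v$, and a vertex $w\in N(v)\setminus B$ such that $d(w)=2$ or $(d(w),d(v))=(3,9)$;
\item[(B4)] a twin pair $T$ linked to a vertex $v$, such that $d(v)=9$ or some flexible set at $v$ is disjoint from $T$;
\item[(B5)] three pairwise disjoint flexible sets at one vertex.
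\end{description}
\end{lemma}

\begin{proof}
Suppose not. Obtain $H$ from $G$ by deleting all $2$-vertices and one vertex of each twin pair. By (B1), only $9^+$-vertices lose neighbors.

Let $d_G(v)\ge9$ and put $d=d_H(v)$. Among the neighbors of $v$ in $H$ that have degree $3$ in $G$, let $n$ count those that form a flexible set at $v$ by themselves. Let $j$ count those that have a twin in $G$ and lie in no triangle with $v$. We claim that
\begin{equation}\label{budget}
d\ge8\qquad\text{and}\qquad n-j\le2d-17.
\end{equation}
If $v$ has a neighbor of degree $2$, then $d=d_G(v)-1\ge9$ and $n=0$ by (B1)--(B3). Otherwise, if a twin pair is linked to $v$, then $d=d_G(v)-1\ge9$ and $n\le1$ by (B4). In the remaining case $d=d_G(v)-j$, and there are $n+j$ disjoint flexible sets at $v$. Hence $n+j\le2$ by (B5), and $n+j\le1$ if $d_G(v)=9$ by (B3). So $n+j\le2d_G(v)-17$, and (\ref{budget}) follows.

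Thus each $5^-$-vertex of $H$ has the same neighbors as in $G$, and no two are adjacent. So Lemmas \ref{end} and \ref{euler} apply to $H$. We use the following rule.

\medskip
\noindent{\bf R2.} If an ordinary face contains a small vertex $u$, then each of its other two vertices sends $\frac{6-d(u)}{2d(u)}$ to $u$. This is $\frac12$, $\frac14$ or $\frac1{10}$ for $d(u)=3$, $4$ or $5$.
\medskip

Counting the term $q(u)$, a small vertex $u$ gains at least $(6-d(u))/d(u)$ for each incident face. So its final charge is nonnegative. A vertex of $X$ can afford its payments. By (B1), a vertex $v\in C$ with $d_G(v)=6$, $7$ or $8$ pays at most $0$, $\frac7{10}$ or $\frac84$ respectively, which it can afford.

Finally, let $v\in C$ with $d_G(v)\ge9$. Suppose that $v$ pays $m$ neighbors, and that $n'$ of them are $3$-vertices paid through two faces. Then $n'\le n$, and $v$ pays at most $(m+n')/2$. At least $m+n'$ faces carry a payment from $v$. The third vertex of each is not small, and it lies on at most two of them. The $j$ neighbors counted above lie on none. Hence $d-j\ge m+(m+n')/2$, and (\ref{budget}) gives
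$$\tfrac32(m+n')\le d-j+n'\le3d-17.$$
As $m+n'$ is an integer, it is at most $2d-12$, so $v$ pays at most $d-6$. This contradicts Lemma \ref{euler}.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{coloring}

Fix $k$. We show that a $K_5$-minor-free graph has a total $k$-coloring in each of two cases:
$$(1)\quad k\ge9\ \text{ and }\ \Delta\le k-2;\qquad\qquad(2)\quad k\ge11\ \text{ and }\ \Delta\le k-1.$$
Give a vertex $v$ the \emph{weight} $2d(v)$ if $d(v)\le5$, and $9$ otherwise. In either case, let $G$ be a counterexample of least total weight, without isolated vertices. Deleting an edge at a $5^-$-vertex lowers the weight of that vertex by $2$ and raises the weight of the other end by at most $1$. So we obtain a colorable graph by deleting such an edge, or by deleting one or more $5^-$-vertices.

Call a vertex \emph{light} if it is a $4^-$-vertex in case (1), or a $5^-$-vertex in case (2). A light vertex conflicts with fewer than $k$ elements, so it can always be colored last. A color is \emph{present} at $v$ if it is on $v$ or on an edge at $v$, and \emph{missing} at $v$ otherwise.

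If $u$ is light and $uv$ is an edge, then $d(u)+d(v)\ge k+1$. Otherwise we color $G-uv$ and uncolor $u$, and at most $k-1$ colors are forbidden for $uv$. This excludes (A1) in case (1) and (B1) in case (2). In particular, no two light vertices are adjacent.

\begin{claim}\label{konig}
Let $T$ be a set of $r$ light vertices with the same neighborhood $N(T)$. In a coloring of $G-T$, give each $x\in N(T)$ a set $C_x$ of $r$ colors missing at $x$. If no color lies in more than $r$ of these sets, then the edges at $T$ can be colored so that each $x$ uses exactly $C_x$.
\end{claim}

\begin{proof}
Join each $x$ to the colors in $C_x$. This bipartite graph has maximum degree $r$, so by K\H{o}nig's theorem its edges can be properly labeled by the elements of $T$. If the edge from $x$ to $\gamma$ has label $u$, color $ux$ with $\gamma$.
\end{proof}

\noindent{\bf Proof of (1).} By Lemma \ref{deg7}, it remains to exclude (A2)--(A5).

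\medskip
\noindent{\bf Configuration (A2).} Delete the twins and color the rest. Each of their neighbors $x,y,z$ misses at least three colors. Choose pairs $C_x\ne C_y$, then a pair $C_z$ that avoids $C_x\cap C_y$, and apply Claim \ref{konig}.

\medskip
\noindent{\bf Configuration (A3).} The graph $G+ab$ is a counterexample of smaller weight.

\medskip
In (A4) and (A5), let $u$ be the central vertex, with neighbors $x_1,\dots,x_d$. For a total $k$-coloring of $G-u$, let $L_i$ be the set of colors missing at $x_i$. Its size is $\ell_i=k-d(x_i)\ge2$. Let $L_0$ be the set of colors on none of $x_1,\dots,x_d$, so that $|L_0|\ge k-d$. The coloring extends to $G$ if the \emph{lists} $L_0,\dots,L_d$ have a system of distinct representatives (SDR). For $d\le4$ we may ignore $L_0$.

Write $r_{ij}$ for the current color of an edge $x_ix_j$. If $\mu\in L_i\cap L_j$, we may \emph{switch} this edge to $\mu$, that is, recolor it with $\mu$. This replaces $\mu$ by the old color $r_{ij}$ in both $L_i$ and $L_j$, and changes no other list. By Hall's theorem, three lists have an SDR unless they are all the same $2$-set. In that case, one switch between two of them yields an SDR.

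\medskip
\noindent{\bf Configuration (A4).} The last remark settles $d=3$. For $d=4$, choose the coloring so that $U=L_1\cup\dots\cup L_4$ is largest, and suppose that $|U|\le3$. We can write $\{s,t\}=\{1,3\}$ with $r_{2t}\notin U$. Take $\mu\in L_2\cap L_t$. Switching to $\mu$ does not enlarge $U$, so $\mu$ is in no third list, and $L_s=L_4=U\setminus\{\mu\}$. Then $L_2\cup L_s=U$, so $r_{2s}\notin U$, and switching $x_2x_s$ does enlarge $U$. Hence $|U|\ge4$.

Now Hall's condition can fail only if three lists are the same $2$-set and the fourth has two colors outside it. Two of the three belong to adjacent vertices, and switching that edge gives an SDR.

\medskip
\noindent{\bf Configuration (A5).} Here
\begin{equation}\label{sizes}
\ell_1+\dots+\ell_5\ge13,\quad\text{and at most three of the $\ell_i$ equal $2$.}
\end{equation}
We switch only edges of the \emph{rim} $x_1\cdots x_5x_1$. Let $A_i$ consist of $L_i$ and the colors of the two rim edges at $x_i$. Switching changes neither the sets $A_i$ nor $L_0$. We use the following observation twice.

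\begin{itemize}
\item[$(*)$] \emph{Let $x_sx_wx_t$ be a path on the rim with $\ell_w\ge3$. Let $U$ be a set of four colors that contains $L_w\cup L_s$ and meets $L_t$. Then at most two switches at $x_w$, to colors of $U$, put a color outside $U$ into $L_w$.}
\end{itemize}
Indeed, $L_w$ meets $L_s$, so if $r_{ws}\notin U$ we switch $x_wx_s$. Otherwise $L_s\subseteq L_w=U\setminus\{r_{ws}\}$ and $r_{wt}\notin U$. If $L_t$ is disjoint from $L_w$, then $r_{ws}\in L_t$, and we first switch $x_wx_s$ to any color of $L_s$. Then we switch $x_wx_t$.

\medskip
\noindent{\bf Step 1.} \emph{Some coloring of $G-u$ has $|L_0\cup\dots\cup L_5|\ge6$.}

Suppose not. By (\ref{sizes}) we may assume that $\ell_1+\ell_2\ge6$ and $\ell_1\ge3$. We show that every coloring has $A_1=A_2$. We may assume that $S=L_0\cup\dots\cup L_5$ is as large as switching can make it. Note that $|S\setminus L_0|\le1$.

First, every rim edge that can be switched has its color in $S$. For suppose that $\mu\in L_i\cap L_j$ and $r_{ij}\notin S$. By maximality, no color of $L_i\cap L_j$ lies in a third list. Thus $S=L_0\cup\{\mu\}$, $|L_0|=4$ and $L_i\cap L_j=\{\mu\}$, so $\ell_i+\ell_j\le6$. The other three rim lists lie in $L_0$, and one of them, $L_w$, has size at least $3$. By $(*)$ with $U=L_0$, we can put a color $\rho\notin L_0$ into $L_w$. If $\rho\ne\mu$, the lists now contain six colors. If $\rho=\mu$, they do so after we switch $x_ix_j$. Both are impossible.

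Since $L_1$ meets $L_2$, we get $r_{12}\in S$. Then $L_1$ and $L_2$ share at least two colors, so one of these is in $L_0$. Switching $x_1x_2$ to that color would preserve $S$ and put $r_{12}$ into $L_1$. The list $L_5$ meets $L_1\cup\{r_{12}\}$, so $x_1x_5$ can be switched either before or after this. Hence $r_{15}\in S$, which forces $\ell_1=3$ and $A_1=S$. Now $\ell_2\ge3$, and by symmetry $A_2=S$, as required.

The vertex $x_1$ has $k-6$ neighbors other than $u,x_2,x_5$, while $|L_0|\ge k-5$. So some $\gamma\in L_0\subseteq A_1$ is on no neighbor of $x_1$. If $\gamma$ is on a rim edge $x_1x_t$, then $L_1$ and $L_t$ lie in the $4$-set $S\setminus\{\gamma\}$, and we switch that edge. Now recolor the vertex $x_1$ with $\gamma$. This changes $A_1$ but not $A_2$, a contradiction.

\medskip
\noindent{\bf Step 2.} \emph{We may also assume that $|L_1\cup\dots\cup L_5|\ge5$, and that no three lists are the same $2$-set.}

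Subject to Step 1, make $U=L_1\cup\dots\cup L_5$ largest, and suppose that $|U|\le4$. Then no rim edge with color outside $U$ can be switched to a color of a third rim list. By (\ref{sizes}), some color $\mu$ lies in four rim lists, say $L_1,\dots,L_4$. So $r_{12},r_{23},r_{34}\in U$. Also $\mu\notin L_5$, since otherwise all rim colors would be in $U$ and every $\ell_i$ would be $2$. Hence $\ell_2=\ell_3=2$ and $\ell_1,\ell_4,\ell_5\le|U|-1$. By (\ref{sizes}), we have $|U|=4$ and $\ell_1=\ell_4=\ell_5=3$. But then $r_{15}\notin U$ and $L_1\cap L_4\cap L_5\ne\emptyset$, a contradiction.

If three lists are the same $2$-set, two of them are consecutive, and we switch their rim edge. Neither union shrinks, and by (\ref{sizes}) no such triple remains.

\medskip
\noindent{\bf Step 3.} \emph{The coloring can be modified so that it extends to $G$.}

Suppose that there is no SDR. Let $I$ be a largest index set violating Hall's condition, and let $U$ be the union of its lists. By Steps 1 and 2, $I$ contains exactly four rim indices, say $1,2,3,4$. Either $0\notin I$ and $|U|=3$, or $0\in I$ and $U=L_0$ has size $4$.

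By maximality, any $j\ge1$ lists with indices outside $I$ together contain at least $j+1$ colors outside $U$. These lists therefore have an SDR that avoids $U$ and any one further color. So it suffices, by switches to colors of $U$, to represent $L_1,\dots,L_4$ by three colors of $U$ and one color $\rho\notin U$. If $0\in I$, the fourth color of $U$ then represents $L_0$.

\smallskip
\noindent{\bf Case 3.1.} \emph{Some rim edge $x_wx_s$ with $w,s\le4$ and $\ell_w\ge3$ has a color $\rho\notin U$.}

Let $g,h$ be the other two indices in $\{1,2,3,4\}$. Choose $\mu\in L_w\cap L_s$, in $L_g$ if possible, and switch $x_wx_s$ to $\mu$. In terms of the old lists, if $L_w\setminus\{\mu\},L_g,L_h$ have an SDR, we give $\rho$ to $s$. Otherwise these three are the same $2$-set, and $L_s$ is disjoint from it by the choice of $\mu$. Then we give $\rho$ to $w$, a color of $L_s\setminus\{\mu\}$ to $s$, and the $2$-set to $g$ and $h$.

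\smallskip
\noindent{\bf Case 3.2.} \emph{There is no such edge.}

Then $U=L_0$ has size $4$, so $k=9$, and $\ell_2=\ell_3=2$. By (\ref{sizes}) and symmetry, $\ell_1\ge3$. As $r_{12}\in U$, we have $\ell_1=3$ and $r_{15}\notin U$. Likewise, if $\ell_4\ge3$, then $\ell_4=3$ and $r_{45}\notin U$. Only five colors lie outside $U$, and one of them is on $x_5$. If $L_5$ avoided $U$, we would thus have $\ell_4+\ell_5\le5$, contrary to (\ref{sizes}). So $L_5$ meets $U$.

By Step 2, the lists $L_2,L_3,L_4$ have an SDR. Apply $(*)$ to the path $x_2x_1x_5$. If this switches $x_1x_2$, use the color of $L_2$ that is not its representative. We obtain a color $\rho\notin U$ to represent $L_1$. This proves (1).\qed

\bigskip
\noindent{\bf Proof of (2).} From now on, light vertices are left uncolored. By Lemma \ref{deg10}, it remains to exclude (B2)--(B5).

We first show that the neighborhood of a twin pair $T$ contains an edge. Otherwise, delete $T$ and add a triangle on $N(T)$. This gives a minor of $G$ of smaller weight, in which the remaining degrees are unchanged. Color it, let $C_x$ consist of the colors of the two new edges at $x$, and apply Claim \ref{konig} to color $G$.

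\begin{claim}\label{absorb}
Let $B$ be a flexible set at $v$. Consider a coloring of a subgraph of $G$ that contains $G[B\cup N(B)]$, and let $\alpha$ be missing at $v$. Then we can recolor edges of $G[B\cup N(B)]$ so that $\alpha$ replaces one of the colors present at $v$, while the set of colors present at each vertex outside $B\cup\{v\}$ is unchanged.
\end{claim}

We say that $B$ \emph{absorbs} $\alpha$ and \emph{frees} the replaced color.

\begin{proof}
Let $B=\{u\}$. If $\alpha$ is missing at $u$, recolor $vu$ with $\alpha$. Otherwise some edge $ux$ has color $\alpha$. If the color of $vx$ is missing at $u$, exchange the colors of $ux$ and $vx$. If not, that color is on a third edge $uy$, and we exchange the colors of $ux$ and $vx$ and also those of $uy$ and $vy$.

Now let $B$ be a twin pair with $N(B)=\{v,y,z\}$. Let $\{\varepsilon,\zeta\}$, $C_y$ and $C_z$ be the sets of colors on the edges from $v$, $y$ and $z$ to $B$. Neither $\varepsilon$ nor $\zeta$ lies in $C_y\cap C_z$. Uncolor these six edges; we recolor them by Claim \ref{konig}. If $\alpha\notin C_y\cap C_z$, take $C_v=\{\alpha,\varepsilon\}$.

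Otherwise $\alpha$ is now missing at $v$, $y$ and $z$. Recolor an edge inside $N(B)$ with $\alpha$, and let $\eta$ be its old color. If the edge is $vy$ (or, symmetrically, $vz$), replace $\alpha$ by $\eta$ in $C_y$ and take $C_v=\{\varepsilon,\zeta\}$. If it is $yz$, replace $\alpha$ by $\eta$ in both $C_y$ and $C_z$, assume by symmetry that $\varepsilon\ne\eta$, and take $C_v=\{\alpha,\varepsilon\}$. In every case no color lies in all three sets.
\end{proof}

\noindent{\bf Configuration (B3).} Here $d(v)+d(w)\le k+1$. Color $G-vw$. Since $vw$ cannot be colored, each color is present at exactly one of $v$ and $w$. Let $B$ absorb a color missing at $v$. The freed color is missing at both $v$ and $w$, and we use it on $vw$.

\medskip
\noindent{\bf Configuration (B2).} Three mutual twins are excluded by Claim \ref{konig} with $r=3$. Suppose that $v$ is adjacent to $2$-vertices $u_1,u_2$, whose other neighbors are $x_1,x_2$. By (B3), neither $x_i$ is adjacent to $v$. If $x_1=x_2$, apply Claim \ref{konig} with $r=2$. Otherwise color the minor $G-\{u_1,u_2\}+\{vx_1,vx_2\}$, which has smaller weight. Use the color of $vx_1$ on $u_1x_1$ and $vu_2$, and the color of $vx_2$ on $u_2x_2$ and $vu_1$.

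\medskip
\noindent{\bf Configuration (B4).} Let $N(T)=\{v,y,z\}$ with $vy\in E(G)$. Color $G-T$ and choose pairs $C_v,C_y,C_z$ of missing colors. By Claim \ref{konig}, they have a common color. If $C_y=C_z$, recolor $vy$ with this color, and replace it in $C_y$ by the old color of $vy$. So we may assume that $|C_y\cap C_z|\le1$.

By Claim \ref{konig}, it suffices to find two colors outside $C_y\cap C_z$ that are missing at $v$. If $d(v)=9$, then $v$ misses at least three colors, and we are done. Otherwise, if the color in $C_y\cap C_z$ exists and is missing at $v$, let the flexible set disjoint from $T$ absorb it.

\medskip
\noindent{\bf Configuration (B5).} Let $B_0,B_1,B_2$ be the three sets. By (B3), they consist of $3$-vertices. Take $w\in B_0$, color $G-vw$, and let $\alpha,\beta$ be the colors of the two remaining edges at $w$. No recoloring that keeps these two edges fixed can make a third color missing at $v$.

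Say that $\alpha$ is missing at $v$. Each of $B_1$ and $B_2$ can absorb $\alpha$, and must free $\beta$ in doing so. Hence $\beta$ is on an edge $vx$ with $x\in B_i\cup N(B_i)$ for $i=1,2$. Since light vertices are nonadjacent, $x\in N(B_1)\cap N(B_2)$. By (B4), neither set is a twin pair, so $B_i=\{u_i\}$ for $i=1,2$.

The color of $vu_1$ is neither $\alpha$ nor $\beta$. So $\alpha$ is present at $u_1$, for otherwise recoloring $vu_1$ with $\alpha$ would free a third color. The same argument, applied after $B_2$ has absorbed $\alpha$, shows that $\beta$ is present at $u_1$. In the original coloring $vx$ has color $\beta$, so $u_1x$ has color $\alpha$. By symmetry $u_2x$ also has color $\alpha$, a contradiction.

\medskip
This proves (2). Taking $k=\Delta(G)+2$ in (1) and $k=\Delta(G)+1$ in (2) gives Theorem \ref{th1}.\qed

\section{Conclusion}

Both parts of Theorem \ref{th1} follow from one planar end, one charge inequality and local recoloring. Yang and Wu \cite{YW} conjecture that $\chi''(G)=\Delta(G)+1$ for every $K_5$-minor-free graph with $\Delta(G)\ge4$. The next case is $\Delta=9$, which is known for planar graphs \cite{KSS}. Our proof of (2) does not reach it: with ten colors a $5$-vertex cannot always be colored last, and the bound on degree sums becomes weaker. Lemmas \ref{end} and \ref{euler} do not depend on the number of colors, so they remain available for that case.

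\end{document}
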